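\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Maximal $L^p$ estimates for Landau-type operators]{Maximal $L^p$ hypoelliptic estimates for Landau-type operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
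We prove maximal global hypoelliptic estimates for linear Landau-type operators in $L^p$, for all $1<p<\infty$ and all exponents $\gamma\in\R$, when the coefficients are merely measurable functions of the velocity. The $2/3$ spatial derivatives that are gained carry the weight $\jv^{(\gamma+2)/3}$ in every direction. This strengthens the $L^2$ estimate of H\'erau and Pravda-Starov for smooth coefficients, and the weight and the range of $p$ are best possible. We also find the exact decay of the resolvent along the imaginary axis, which is $|\tau|^{-(\gamma+2)/(\gamma+4)}$ for the linearized Landau operator with $-2<\gamma\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Collisions in a plasma diffuse the velocities of the particles and leave their positions untouched. Solutions of the inhomogeneous Fokker--Planck and Landau equations nevertheless gain regularity in space, because free transport does not commute with the diffusion \cite{Ho,Bo}. For the Landau equation it is delicate to measure this gain globally, since at large velocities the diffusion is much stronger in the angular directions than in the radial one.

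H\'erau and Pravda-Starov \cite{HP} studied this question for the operators
\begin{equation}\label{HPop}
P=iv\cdot D_x+D_v\cdot\lambda(v)D_v+(v\wedge D_v)\cdot\mu(v)(v\wedge D_v)+F(v),\qquad x,v\in\R^3.
\end{equation}
Here $D=i^{-1}\nabla$, $\jv=(1+|v|^2)^{1/2}$, $\gamma\in[-3,1]$, and $\lambda\sim\mu\sim\jv^\gamma$, $F\sim\jv^{\gamma+2}$ are smooth symbols. Their main theorem states that, for $u\in\cS(\R^6)$,
\begin{multline}\label{HPest}
\|\jv^{\gamma+2}u\|_2+\|\jv^\gamma|D_v|^2u\|_2+\|\jv^\gamma|v\wedge D_v|^2u\|_2\\
+\|\jv^{\gamma/3}|D_x|^{2/3}u\|_2+\|\jv^{\gamma/3}|v\wedge D_x|^{2/3}u\|_2\lesssim\|Pu\|_2+\|u\|_2,
\end{multline}
where $\|\cdot\|_p$ is the $L^p$ norm. Alexandre \cite{Al} found an elementary proof which uses two derivatives of the coefficients. H\'erau and Li \cite{HL} added an external potential, and Alexandre, H\'erau and Li \cite{AHL} treated the Boltzmann operator without cutoff. Rachid \cite{Ra} proved that, for $\gamma\in[0,1]$, the resolvent of the linearized Landau operator is $O(|z|^{-1/3})$ outside a cusp. These are all $L^2$ results.

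Maximal $L^p$ estimates are available when the diffusion in velocity is bounded and uniformly elliptic. We refer to \cite{BCLP,CZ,AN,Hi} for coefficients independent of $(x,v)$, to \cite{NZ} for uniformly continuous coefficients, and to \cite{DY1,DY2} for coefficients with vanishing mean oscillation in $(x,v)$. For measurable coefficients, the $L^2$ theory of weak solutions is developed in \cite{AIN,Ny}.

In this article we treat at once the anisotropy, the whole range $1<p<\infty$ and measurable coefficients. For $n\ge2$ and $\gamma\in\R$, we call \emph{linear Landau-type operator} any operator
\begin{equation}\label{P}
P=iv\cdot D_x+D_v\cdot AD_v+F,\qquad x,v\in\R^n,
\end{equation}
where the real symmetric matrix $A=A(v)$ and the function $F=F(v)$ are measurable and satisfy
\begin{equation}\label{Lan}
A(v)\eta\cdot\eta\sim\jv^\gamma\big(|\eta|^2+|v\wedge\eta|^2\big),\qquad F(v)\sim\jv^{\gamma+2}.
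\end{equation}
Here $|v\wedge\eta|^2=\sum_{j<k}(v_j\eta_k-v_k\eta_j)^2$, and likewise $|v\wedge D_v|^2=\sum_{j<k}(v_jD_{v_k}-v_kD_{v_j})^2$. We say that $A$ is \emph{regular} if it is $C^1$ and
\begin{equation}\label{reg}
|\nabla_v(A(v)\eta\cdot\eta)|\lesssim A(v)\eta\cdot\eta,\qquad v,\eta\in\R^n.
\end{equation}
The operators \eqref{HPop} satisfy \eqref{Lan} and \eqref{reg}. Given $p$, we say that $u$ is \emph{admissible} if $A^{1/2}\nabla_vu$ and $F^{1/2}u$ are in $L^2$, and if $u$ and the distribution $Pu$ are in $L^2\cap L^p$. When $A$ is regular, all Schwartz functions are admissible. Our main result is the following.

\begin{theorem}\label{main}
Let $P$ be a linear Landau-type operator and let $1<p<\infty$.

\emph{(i)} For every admissible $u$,
\begin{equation}\label{max}
\|\jv^{\gamma+2}u\|_p+\|v\cdot D_xu\|_p+\|D_v\cdot AD_vu\|_p+\|\jv^{\frac{\gamma+2}3}|D_x|^{2/3}u\|_p\le C\|Pu\|_p.
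\end{equation}

\emph{(ii)} If $A$ is regular, then for every $u\in\cS(\R^{2n})$,
\begin{equation}\label{vel}
\|\jv^\gamma|D_v|^2u\|_p+\|\jv^\gamma|v\wedge D_v|^2u\|_p\le C\|Pu\|_p.
\end{equation}

\emph{(iii)} If $\gamma>-2$, then for every admissible $u$ and every $\tau\in\R$,
\begin{equation}\label{res}
\langle\tau\rangle^\theta\|u\|_p\le C\|(P+i\tau)u\|_p,\qquad\theta=\min\Big\{\frac{\gamma+2}{\gamma+4},\frac23\Big\}.
\end{equation}
The constant $C$ depends only on $n,p,\gamma$, the constants in \eqref{Lan} and, for \emph{(ii)}, the constant in \eqref{reg}.
\end{theorem}

The estimate \eqref{max} is maximal, since its left-hand side also dominates $\|Pu\|_p$. Its last term controls both spatial terms of \eqref{HPest}, and improves on them by a factor $\jv^{2/3}$ for frequencies parallel to $v$. Thus the spatial gain in the stationary problem is isotropic. For $p=2$ and smooth coefficients, this weight and \eqref{res} could also be deduced from the estimates of \cite{HP} by the short arguments of Section~\ref{spat}. The main work lies in the other values of $p$ and in the lack of smoothness.

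We derive Theorem~\ref{main} from a time-dependent estimate in which the structure \eqref{Lan} plays no role. Let $n\ge1$, $\gamma\in\R$, and let $B(v)$ be a measurable, real, symmetric, positive definite matrix such that
\begin{equation}\label{B}
|B(v)\eta|^2\le C_0\jv^{\gamma+2}|\eta|^2,\qquad|B(v')\eta|^2\le C_0|B(v)\eta|^2\quad\text{if }|v-v'|\le1.
\end{equation}
We call \eqref{P} a \emph{generalized linear Landau-type operator} if the real symmetric matrix $A=A(t,v)$ and the function $F=F(t,v)$ are measurable and
\begin{equation}\label{gen}
C_0^{-1}B(v)^2\le A(t,v)\le C_0B(v)^2,\qquad C_0^{-1}\jv^{\gamma+2}\le F(t,v)\le C_0\jv^{\gamma+2}.
\end{equation}
This class contains the smooth class with the same name in \cite[Section~3.1]{HP}, for which a gain of $1/3$ derivative is proved there. Admissible functions on $\R^{1+2n}_{t,x,v}$ are defined as above, with $\partial_t+P$ in place of $P$.

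\begin{theorem}\label{general}
Let $P$ be a generalized linear Landau-type operator and let $1<p<\infty$. There is $C=C(n,p,\gamma,C_0)$ such that every admissible $u$ satisfies
\begin{equation}\label{gx}
\|\jv^{\gamma+2}u\|_p+\big\||B(v)D_x|^{2/3}u\big\|_p\le C\|\partial_tu+Pu\|_p.
\end{equation}
If $A$ and $F$ do not depend on $t$, then also
\begin{equation}\label{gt}
\|(\partial_t+v\cdot\nabla_x)u\|_p+\|D_v\cdot AD_vu\|_p\le C\|\partial_tu+Pu\|_p.
\end{equation}
\end{theorem}

For $p\ne2$ this appears to be new even in the uniformly elliptic case $B=\mathrm{Id}$, $\gamma=-2$. The next theorem shows that the exponents are sharp, and that the restrictions on the variables of $A$ cannot simply be dropped.

\begin{theorem}\label{sharp}
Let $P$ be a linear Landau-type operator with $A$ regular, and let $1<p<\infty$.

\emph{(i)} If $s\ge2/3$ and $\|\jv^k|D_x|^su\|_p\lesssim\|Pu\|_p+\|u\|_p$ on $\cS$, then $s=2/3$ and $k\le(\gamma+2)/3$. If this holds with $P+i\tau$ in place of $P$, uniformly in $\tau\in\R$, then $k\le\gamma/3$.

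\emph{(ii)} If $\gamma>-2$, then for every $|\tau|\ge1$ there is a nonzero $u\in\cS$ with $\|(P+i\tau)u\|_p\lesssim|\tau|^\theta\|u\|_p$.

\emph{(iii)} The estimate $\|v\cdot D_xu\|_q\lesssim\|Pu\|_q+\|u\|_q$ fails on $\cS$ for $q=1$ and $q=\infty$.

\emph{(iv)} The estimate \eqref{gt} does not hold uniformly over the $C^1$ symmetric matrices $A'(t,v)$ with $A/2\le A'\le2A$. The estimate \eqref{gx} does not hold uniformly over the matrices $A'(x,v)$ with the same properties.
\end{theorem}

By (i), the anisotropy of the spatial terms in \eqref{HPest} is unavoidable in the time-dependent problem, although it disappears in the stationary one.

The proof of Theorem~\ref{general} needs neither symbolic calculus nor bounds on a fundamental solution. In Section~\ref{L2} we show that \emph{every} integer power of $H=\partial_t+P$ controls, in $L^2$, the same power of a Fourier multiplier $\Theta$ which commutes with the coefficients. In Section~\ref{Lp} we use positivity to bound the imaginary powers of $H$ on all $L^q$, $1<q<\infty$. Interpolation between the power $0$ in $L^q$ and a large power in $L^2$ then gives the power $1$ in any $L^p$. Section~\ref{opt} contains the proof of Theorem~\ref{sharp}, and the classical tools are recalled in an appendix (Section~\ref{app}).

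Several ingredients are borrowed. The multiplier of Section~\ref{L2} is an anisotropic form of Kaplan's hidden coercivity for parabolic equations \cite{Ka}; a kinetic version, based on a regularized transport phase, is used by Nystr\"om \cite{Ny}. The isotropic analogue of the symbol $\Lambda$ below appears in \cite{Hi}, and conjugation by slowly varying weights is Agmon's method \cite{Ag}. Imaginary powers and Stein interpolation have been combined before, for instance for Schr\"odinger operators in \cite{AB}. The ellipsoids of Section~\ref{velo} are of the kind used in \cite{CSS}. For Theorem~\ref{sharp}(iv) we choose the solution first and the matrix afterwards, as in the parabolic counterexamples of \cite{BMV}.

We conclude the introduction with the equation that motivates these models. Let $n=3$, $\gamma\in[-3,1]$, $\cM=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\mathbf a(z)=|z|^\gamma(|z|^2\mathrm{Id}-z\otimes z)$ and $A=\mathbf a*\cM$. Linearizing the Landau equation for $\cM+\sqrt\cM u$ gives $\partial_tu+\mathcal Pu=0$, where (see \cite{Guo,Ra})
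\begin{equation}\label{lin}
\begin{gathered}
\mathcal P=iv\cdot D_x+D_v\cdot AD_v+\tfrac14Av\cdot v-\tfrac12\dv(Av)+\mathcal K,\\
\mathcal Ku=\sum_{j,k}\sqrt\cM\,(\partial_{v_j}-v_j)\Big[\mathbf a_{jk}*_v\big((\partial_{v_k}+v_k)(\sqrt\cM u)\big)\Big].
\end{gathered}
\end{equation}

\begin{corollary}\label{landau}
Let $1<p<\infty$. The estimates \eqref{max} and \eqref{vel} hold on $\cS(\R^6)$ with right-hand side $C(\|\mathcal Pu\|_p+\|u\|_p)$. If $-2<\gamma\le1$, then for all large $|\tau|$,
\[
\inf_{u\in\cS,\ \|u\|_p=1}\|(\mathcal P+i\tau)u\|_p\sim|\tau|^{\frac{\gamma+2}{\gamma+4}}.
\]
\end{corollary}

For $\gamma\in[0,1]$ this exponent runs from $1/2$ to $3/5$, in place of the exponent $1/3$ of~\cite{Ra}.

\section{Hypoelliptic estimates of all orders in $L^2$}\label{L2}

In this section $P$ is a generalized linear Landau-type operator, and $\|\cdot\|$, $(\cdot,\cdot)$ are the norm and scalar product of $L^2(\R^{1+2n})$, antilinear in the second argument. We write $\nabla=\nabla_v$, $Y=\partial_t+v\cdot\nabla_x$ and $m=\jv^{\gamma+2}$.

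We first smooth the reference matrix $B$, leaving $A$ and $F$ unchanged. Let $\varrho\ge0$ be smooth, supported in the unit ball, with integral one. By \eqref{B}, the matrix $\tilde B=(\varrho*B^2)^{1/2}$ satisfies $|\tilde B\eta|\sim|B\eta|$ and $|\nabla(|\tilde B\eta|^2)|\lesssim|B\eta|^2$. By Lemma~\ref{mult}(iii), it suffices to prove Theorem~\ref{general} for $\tilde B$. We therefore assume that $B$ is smooth and
\begin{equation}\label{Breg}
|B|\lesssim m^{1/2},\qquad|\nabla(|B\eta|^2)|\lesssim|B\eta|^2.
\end{equation}
We fix cutoffs $\chi_R(v)=\chi(v/R)$, with $\chi\in C_0^\infty$ equal to $1$ near $0$. They satisfy $|B\nabla\chi_R|\lesssim R^{-1}m^{1/2}$.

Let $\cE=\{u\in L^2:B\nabla u\in L^2,\ m^{1/2}u\in L^2\}$, and let $H$ be the operator
\[
Hu=Yu-\dv(A\nabla u)+Fu,\qquad D(H)=\{u\in\cE:Hu\in L^2\},
\]
understood in the sense of distributions. It has real coefficients.

\begin{lemma}\label{energy}
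Let $\beta:\R\to\R$ be Lipschitz, piecewise $C^1$ and nondecreasing, with $\beta(0)=0$. Then $(Hu,\beta(u))\ge0$ for every real-valued $u\in D(H)$. In particular $H$ is accretive.
\end{lemma}

\begin{proof}
Let $f=Hu$, and let the index $\delta$ denote mollification in $(t,x)$. Then $Yu_\delta-\dv(A\nabla u)_\delta+(Fu)_\delta=f_\delta$. The functions $Yu_\delta$, $(A\nabla u)_\delta$ and $(Fu)_\delta$ are square integrable when $v$ is restricted to a ball, so we may test with $\chi_R\beta(u_\delta)$. The term containing $Y$ vanishes: it equals $\int\chi_RY(\mathcal B(u_\delta))$ with $\mathcal B(r)=\int_0^r\beta$, and $\mathcal B(u_\delta)\in W^{1,1}_{t,x}$ for almost every $v$. As $\delta\to0$, $\chi_R\beta(u_\delta)$ converges to $\chi_R\beta(u)$ strongly in $L^2$ and weakly in $L^2_{t,x}H^1_v$. Hence
\[
(f,\chi_R\beta(u))=\int\chi_R\big(\beta'(u)A\nabla u\cdot\nabla u+Fu\beta(u)\big)+\int\beta(u)A\nabla u\cdot\nabla\chi_R.
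\]
The first integral is nonnegative, and the second is $O(R^{-1})\|m^{1/2}u\|\|B\nabla u\|$. Let $R\to\infty$. Accretivity follows by taking $\beta(r)=r$ for $\Re u$ and $\Im u$.
\end{proof}

\subsection{A multiplier estimate}
Let $(\tau,\xi)$ be dual to $(t,x)$ and let $\hat u$ be the unitary Fourier transform in these variables. We identify a symbol $a(\tau,\xi,v)$ with the operator $\hat u\mapsto a\hat u$. Set
\[
\sigma=\tau+v\cdot\xi,\qquad b=|B(v)\xi|,\qquad\Lambda=(\sigma^6+b^4+m^6)^{1/6},\qquad g=\sigma/\Lambda.
\]
Then $|\sigma|\le\Lambda$, $b\le\Lambda^{3/2}$ and $m\le\Lambda$. By \eqref{Breg},
\begin{equation}\label{s1}
|B\nabla\sigma|=b,\qquad|B\nabla(b^4)|\lesssim m^{1/2}b^4,\qquad|B\nabla(m^6)|\lesssim m^{1/2}m^6.
\end{equation}
Polarizing \eqref{Breg} gives $|\partial_{v_j}(B^2)\xi\cdot e_j|\lesssim|B\xi||Be_j|\lesssim bm^{1/2}$. We conclude that
\begin{equation}\label{s2}
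|B\nabla\Lambda|\lesssim\Lambda^{3/2},\qquad|B\nabla g|\lesssim\Lambda^{1/2},\qquad|\dv(B^2\xi)|\lesssim\Lambda^2.
\end{equation}
Let $\cV=\{u\in\cE:\Lambda^{1/2}u\in L^2\}$. This is a Hilbert space containing $C_0^\infty$, with norm $(\|u\|^2+\tn u^2)^{1/2}$, where
\[
\tn u^2=\|B\nabla u\|^2+\|\Lambda^{1/2}u\|^2.
\]
By the Leibniz rule, a bounded symbol $a$ which is locally Lipschitz in $v$ and satisfies $|B\nabla a|\lesssim\Lambda^{1/2}$ maps $\cV$ to itself, with $\tn{au}\lesssim\tn u$. For $u\in\cV$ we put
\[
E^2=\|B\nabla u\|^2+\|m^{1/2}u\|^2,\qquad S=\|\sigma\Lambda^{-1/2}u\|,\qquad N=\|\Lambda^{1/2}u\|.
\]
The next lemma exploits the commutator $[\nabla_v,Y]=\nabla_x$, in the spirit of \cite{Ho,Bo}.

\begin{lemma}\label{unc}
For all $u\in\cV$ we have $N\lesssim S+E$.
\end{lemma}

\begin{proof}
Fix $(\tau,\xi)$ and consider the vector field $Z=\sigma\Lambda^{-2}B^2\xi$ on $\R^n_v$. Since $\nabla\sigma=\xi$, \eqref{s2} gives
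\[
\dv Z=b^2\Lambda^{-2}+O(|\sigma|),\qquad|Z\cdot\eta|\le\Lambda^{1/2}|B\eta|\quad(\eta\in\R^n).
\]
In particular $|Z\cdot\nabla\chi_R|\lesssim\Lambda/R$. We expand the identity $\int\dv(\chi_R|\hat u|^2Z)\,dv=0$, integrate in $(\tau,\xi)$ and let $R\to\infty$. This gives
\[
\|b\Lambda^{-1}u\|^2\lesssim\||\sigma|^{1/2}u\|^2+N\|B\nabla u\|\le N(S+E).
\]
On the other hand, $\Lambda=\Lambda^{-5}(\sigma^6+b^4+m^6)\le\sigma^2\Lambda^{-1}+b^2\Lambda^{-2}+m$. Hence $N^2\lesssim S^2+E^2+N(S+E)$, and the lemma follows.
\end{proof}

Consider the bounded sesquilinear form on $\cV$
\[
\fh(u,w)=\int i\sigma\hat u\,\overline{\hat w}\,d\tau\,d\xi\,dv+(A\nabla u,\nabla w)+(Fu,w).
\]

\begin{proposition}\label{coer}
There are $c,\delta_0\in(0,1)$ such that $G=1+i\delta_0g$ satisfies
\begin{equation}\label{co}
\Re\fh(u,Gu)\ge c\tn u^2,\qquad\Re(u,Gu)=\|u\|^2,\qquad u\in\cV.
\end{equation}
For $\eps>0$, the map $H+\eps:D(H)\to L^2$ is bijective. Moreover $u=(H+\eps)^{-1}f$ belongs to $\cV$ and satisfies
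\begin{equation}\label{var}
\fh(u,w)+\eps(u,w)=(f,w),\qquad w\in\cV.
\end{equation}
\end{proposition}

\begin{proof}
The identity in \eqref{co} holds because $g$ is real. The transport term contributes $\delta_0S^2$ to $\Re\fh(u,Gu)$. By \eqref{s2} we have $\|B\nabla(gu)\|+\|m^{1/2}gu\|\lesssim E+N$. Thus \eqref{gen} and Lemma~\ref{unc} give
\[
\Re\fh(u,Gu)\ge C_0^{-1}E^2+\delta_0S^2-C\delta_0E(E+S)\ge(C_0^{-1}-C'\delta_0)E^2+\tfrac12\delta_0S^2.
\]
Choosing $\delta_0$ small and using Lemma~\ref{unc} again, we obtain \eqref{co}.

The symbols $G^{\pm1}$ are bounded and satisfy $|B\nabla G^{\pm1}|\lesssim\Lambda^{1/2}$, so $G$ is an automorphism of $\cV$. The Lax--Milgram lemma, applied to $(u,w)\mapsto\fh(u,Gw)+\eps(u,Gw)$, therefore provides $u\in\cV$ satisfying \eqref{var}. Taking $w\in C_0^\infty$ shows that $u\in D(H)$ and $(H+\eps)u=f$. Uniqueness in $D(H)$ follows from Lemma~\ref{energy}.
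\end{proof}

\subsection{Conjugation by slowly varying weights}
Put $\iota=1$ if $A$ and $F$ are independent of $t$, and $\iota=0$ otherwise. Define
\[
\Theta=(\iota\sigma^6+b^4+m^6)^{1/6}\le\Lambda.
\]
Any symbol which is a function of $(\iota\sigma,\xi,v)$ commutes with multiplication by $A$ and by $F$. This is why the coefficients will never be differentiated.

\begin{lemma}\label{weight}
For every $\kappa>0$ there is a smooth function $\omega$ of $(\iota\sigma,\xi,v)$ such that $C_\kappa^{-1}\Theta\le\omega\le C_\kappa\Theta$ and, the gradient being taken at fixed $(\tau,\xi)$,
\[
|B\nabla\log\omega|\le\kappa\Lambda^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $m_R=(R^2+|v|^2)^{(\gamma+2)/2}$ with $R\ge1$. Then $|\nabla\log m_R|\le|\gamma+2|/R$, and $m_R\sim m$ with constants depending on $R$. For $K,K'\ge1$ set
\[
\omega^6=\iota\sigma^6+Kb^4+K'm_R^6.
\]
By \eqref{Breg} and \eqref{s1}, with a constant independent of $K,K',R$,
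\[
|B\nabla\log\omega|\lesssim\frac{\iota|\sigma|^5b}{\omega^6}+m^{1/2}\frac{Kb^4}{\omega^6}+\frac{m^{1/2}}R.
\]
Since $b^{2/3}\le K^{-1/6}\omega$, the first term is at most $K^{-1/6}b^{1/3}$. Since $Kb^4\le\omega^6$, we also have
\[
\frac{Kb^4}{\omega^6}\le\Big(\frac{Kb^4}{\omega^6}\Big)^{1/12}\le\Big(\frac K{K'}\Big)^{1/12}b^{1/3}m_R^{-1/2}.
\]
Therefore
\[
|B\nabla\log\omega|\lesssim\Big(K^{-1/6}+\Big(\frac K{K'}\Big)^{1/12}\sup_v\Big(\frac m{m_R}\Big)^{1/2}+\frac1R\Big)\Lambda^{1/2}.
\]
Choose $K$ and $R$ large, and then $K'$ large.
\end{proof}

\begin{proposition}\label{iter}
For every integer $M\ge1$ there is $C_M$ such that
\[
\|\Theta^M(H+\eps)^{-M}f\|\le C_M\|f\|,\qquad f\in L^2,\ \eps>0.
\]
\end{proposition}

\begin{proof}
By induction it suffices to prove that, for $s\ge0$ and $u=(H+\eps)^{-1}f$,
\begin{equation}\label{step}
\|\Theta^{s+1}u\|\le C_s\|\Theta^sf\|.
\end{equation}
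Let $0<\kappa\le1$, and let $\omega$ be given by Lemma~\ref{weight} with $\kappa/(s+\frac12)$ in place of $\kappa$. For $k\ge1$ put
\[
W=\min(\omega,k)^{s+1/2},\qquad\ell=\nabla\log W,\qquad U=Wu.
\]
Then $W$ is bounded and $|B\ell|\le\kappa\Lambda^{1/2}$. So $U$ and $w=WGU$ belong to $\cV$, and
\[
W\nabla u=\nabla U-\ell U,\qquad\nabla w=W\big(\nabla(GU)+\ell GU\big).
\]
Since $W$ is selfadjoint and commutes with $A$,
\begin{align*}
(A\nabla u,\nabla w)&=\big(A(\nabla U-\ell U),\nabla(GU)+\ell GU\big)\\
&=(A\nabla U,\nabla(GU))+O(\kappa)\tn U^2,
\end{align*}
with a constant depending only on $n,\gamma,C_0$. As $W$ also commutes with $\sigma$ and $F$, \eqref{var} becomes
\[
\fh(U,GU)+\eps(U,GU)=(Wf,GU)+O(\kappa)\tn U^2.
\]
Take real parts and use \eqref{co}. For $\kappa$ small, we get $\tn U^2\lesssim\|\Lambda^{-1/2}Wf\|\,\tn U$. Since $\Theta\le\Lambda$ and $W\le C_s\Theta^{s+1/2}$, it follows that
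\[
\|\Theta^{1/2}Wu\|\le\tn U\le C_s\|\Theta^sf\|.
\]
Letting $k\to\infty$ gives \eqref{step} by monotone convergence.
\end{proof}

\section{Hypoelliptic estimates in $L^p$}\label{Lp}

\subsection{Estimates for generalized linear Landau-type operators}
We keep the notation of Section~\ref{L2}. By Lemma~\ref{energy} and Proposition~\ref{coer}, $H$ is maximal accretive, so $-H$ generates a contraction semigroup on $L^2(\R^{1+2n})$.

\begin{lemma}\label{markov}
Let $1<q<\infty$. The operators $\eps(H+\eps)^{-1}$ and $e^{-sH}$ extend to positivity preserving contractions of $L^q$, and the semigroup is strongly continuous there.
\end{lemma}

\begin{proof}
Let $f\in L^2$ be real. By uniqueness $u=(H+\eps)^{-1}f$ is real, and Lemma~\ref{energy} gives
\[
\eps(u,\beta(u))\le(f,\beta(u)).
\]
The choice $\beta(r)=\min(r,0)$ shows that $f\ge0$ implies $u\ge0$. Next take $\beta(r)=\operatorname{sgn}(r)\min(|r|^{q-1},k|r|)$. Then $|\beta(r)|^{q/(q-1)}\le r\beta(r)$, so H\"older's inequality gives $\eps(u,\beta(u))^{1/q}\le\|f\|_q$. Letting $k\to\infty$, we obtain $\eps\|u\|_q\le\|f\|_q$. By positivity this extends to complex $f$.

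Both properties pass to $e^{-sH}=\lim_k(1+sH/k)^{-k}$. For $f\in C_0^\infty$, the difference $e^{-sH}f-f$ tends to $0$ in $L^2$ as $s\to0$ and is bounded in each $L^r$, $1<r<\infty$. It therefore tends to $0$ in $L^q$.
\end{proof}

In particular, for each $f\in L^2\cap L^p$ the equation $(\partial_t+P+\eps)u=f$ has exactly one admissible solution.

\begin{proposition}\label{interp}
For $1<p<\infty$ we have $\|\Theta(H+\eps)^{-1}f\|_p\lesssim\|f\|_p$ for all $f\in L^2\cap L^p$, uniformly in $\eps>0$.
\end{proposition}

\begin{proof}
For $\Re z>0$ let
\[
R(z)=\frac1{\Gamma(z)}\int_0^\infty s^{z-1}e^{-\eps s}e^{-sH}\,ds.
\]
This family is holomorphic, $R(z)R(z')=R(z+z')$, and $R(1)=(H+\eps)^{-1}$. Convolution on $\R$ with $\Gamma(z)^{-1}s_+^{z-1}e^{-\eps s}$ has the symbol $\zeta\mapsto(\eps+i\zeta)^{-z}$. By Lemma~\ref{markov}, the transference principle and the multiplier theorem (see Section~\ref{app}), we have for $1<q<\infty$
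\begin{equation}\label{bip}
\|\eps^\delta R(\delta+iy)\|_{L^q\to L^q}\le C_q(1+|y|)e^{\pi|y|/2},\qquad0<\delta\le1,\ y\in\R.
\end{equation}
For fixed $v$, the map $(\tau,\xi)\mapsto(\sigma,B(v)\xi)$ is linear and invertible. In these coordinates $\Theta$ is tame in the sense of Section~\ref{app}, uniformly in $v$. Lemma~\ref{mult}(ii) and integration in $v$ give
\begin{equation}\label{bip2}
\|e^{-\delta\Theta^6}\Theta^{iy}\|_{L^q\to L^q}\le C_q(1+|y|)^{n+1}.
\end{equation}

Choose an integer $M\ge2$ with $\frac1{2M}<\frac1p<1-\frac1{2M}$. Then the relation
\[
\frac1p=\Big(1-\frac1M\Big)\frac1q+\frac1{2M}
\]
defines an exponent $q\in(1,\infty)$. For $0<\delta\le1$ consider
\[
T_z=e^{-\delta\Theta^6}\Theta^z\,\eps^\delta R(z+\delta),\qquad0\le\Re z\le M.
\]
These operators are bounded on $L^2$, with norm at most $C_{\eps,\delta}e^{2|\Im z|}$. They are weakly continuous in the closed strip and holomorphic inside it. By \eqref{bip} and \eqref{bip2}, $\|T_{iy}\|_{L^q\to L^q}\lesssim e^{2|y|}$. On the other boundary line,
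\[
T_{M+iy}=\big[e^{-\delta\Theta^6}\Theta^{iy}\big]\,\big[\Theta^M(H+\eps)^{-M}\big]\,\big[\eps^\delta R(\delta+iy)\big],
\]
so $\|T_{M+iy}\|_{L^2\to L^2}\lesssim e^{2|y|}$ by Proposition~\ref{iter}. Both boundary estimates are uniform in $\eps$ and $\delta$. Stein's interpolation theorem gives $\|T_1f\|_p\lesssim\|f\|_p$, again uniformly.

Finally, $\eps^\delta R(\delta)$ is the average of $e^{-sH}$ against a probability measure on $(0,\infty)$ with mean $\delta/\eps$. It therefore tends strongly to the identity as $\delta\to0$. Since $\Theta(H+\eps)^{-1}$ is bounded on $L^2$, we get $T_1f\to\Theta(H+\eps)^{-1}f$ in $L^2$, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $u$ is admissible, then $u=(H+\eps)^{-1}(Hu+\eps u)$. Applying Proposition~\ref{interp} and letting $\eps\to0$, we find that $\Theta u\in L^2\cap L^p$ and $\|\Theta u\|_p\lesssim\|Hu\|_p$. By Lemma~\ref{mult}(i), used in the coordinates $(\sigma,B(v)\xi)$, the symbols $m/\Theta$, $b^{2/3}/\Theta$ and $\iota\sigma/\Theta$ are $L^p_{t,x}$ multipliers uniformly in $v$. This proves \eqref{gx}, and the bound on $Yu$ when $\iota=1$. The other term in \eqref{gt} equals $Hu-Yu-Fu$.
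\end{proof}

\subsection{Estimates for linear Landau-type operators}
From now on $P$ satisfies \eqref{Lan}, and $B(v)$ is the positive symmetric matrix defined by
\[
b^2=|B(v)\xi|^2=\jv^\gamma\big(|\xi|^2+|v\wedge\xi|^2\big)=m|\xi|^2-\jv^\gamma(v\cdot\xi)^2.
\]
It satisfies \eqref{B}, because $|v'\wedge\xi|\le|v\wedge\xi|+|\xi|$ when $|v-v'|\le1$.

Let $u(x,v)$ be admissible and let $\tau\in\R$. We apply Theorem~\ref{general} to $e^{i\tau t}\chi(\delta t)u(x,v)$, where $0\ne\chi\in C_0^\infty(\R)$. Multiplying by $\delta^{1/p}$ and letting $\delta\to0$, we obtain, uniformly in $\tau$,
\begin{multline}\label{stat}
\|mu\|_p+\|(\tau+v\cdot D_x)u\|_p+\|D_v\cdot AD_vu\|_p\\+\big\||BD_x|^{2/3}u\big\|_p\lesssim\|(P+i\tau)u\|_p.
\end{multline}

\subsubsection{Spatial derivatives and resolvent estimates}\label{spat}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By the formula for $b^2$ and Young's inequality,
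\[
(m|\xi|^2)^{1/3}\le b^{2/3}+m^{1/3}|v\cdot\xi|^{2/3}\le b^{2/3}+m+|v\cdot\xi|.
\]
Fix $v\ne0$ and rotate $\xi$ so that $v\cdot\xi=|v|\xi_1$. Then $b^2=\jv^\gamma\xi_1^2+m(\xi_2^2+\dots+\xi_n^2)$, so both ends of this inequality are tame, uniformly in $v$. By Lemma~\ref{mult}(i), the function $\varphi=u(\cdot,v)$ satisfies
\[
\|m^{1/3}|D_x|^{2/3}\varphi\|_{L^p_x}\lesssim\big\||BD_x|^{2/3}\varphi\big\|_{L^p_x}+\|m\varphi\|_{L^p_x}+\|v\cdot D_x\varphi\|_{L^p_x}.
\]
Take the $L^p_v$ norm and use \eqref{stat} with $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Since $m\ge1$, the case $|\tau|\le1$ is contained in \eqref{stat}. Let $|\tau|\ge1$, $v\ne0$, $\varphi=u(\cdot,v)$ and $r=v\cdot\xi/\tau$. Take $\psi\in C_0^\infty((-2,0))$ equal to $1$ near $-1$, and write
\[
1=\frac{1-\psi(r)}{1+r}\cdot\frac{\tau+v\cdot\xi}\tau+\frac{\psi(r)}{|r|^{2/3}}\cdot\frac{|v\cdot\xi|^{2/3}}{|\tau|^{2/3}}.
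\]
The two fractions containing $\psi$ are $L^p_x$ multipliers with norms independent of $(v,\tau)$. Moreover $(v\cdot\xi)^2\le\jv^{2-\gamma}b^2$. By Lemma~\ref{mult}(iii),
\[
\|\varphi\|_{L^p_x}\lesssim|\tau|^{-1}\|(\tau+v\cdot D_x)\varphi\|_{L^p_x}+|\tau|^{-2/3}\jv^{\frac{2-\gamma}3}\big\||BD_x|^{2/3}\varphi\big\|_{L^p_x}.
\]
Both coefficients are at most $|\tau|^{-\theta}$ if $\gamma\ge2$, and also if $\gamma<2$ and $\jv\le|\tau|^{1/(\gamma+4)}$. In the remaining case $m\ge|\tau|^\theta$, so $\|\varphi\|_{L^p_x}\le|\tau|^{-\theta}\|m\varphi\|_{L^p_x}$. Taking the $L^p_v$ norm and using \eqref{stat} proves \eqref{res}.
\end{proof}

\subsubsection{Velocity estimates}\label{velo}
Assume that $A$ is regular. For $v_0\in\R^n$ and $\rho\ge m(v_0)$, the matrix $T=\rho^{-1/2}B(v_0)$ has operator norm at most $1$. Put $v=v_0+T\tilde v$ and $\tilde\varphi(\tilde v)=\varphi(v)$. Then
\begin{equation}\label{scale}
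\dv_v(A\nabla_v\varphi)=\rho\dv_{\tilde v}(\tilde A\nabla_{\tilde v}\tilde\varphi),\qquad\tilde A(\tilde v)=B(v_0)^{-1}A(v)B(v_0)^{-1}.
\end{equation}
By \eqref{Lan}, \eqref{reg} and \eqref{B}, we have $\tilde A\sim\mathrm{Id}$ and $|\nabla_{\tilde v}\tilde A|\lesssim1$ for $|\tilde v|\le1$, uniformly in $v_0$ and $\rho$.

\begin{lemma}\label{ell}
For $\varphi\in\cS(\R^n_v)$,
\[
\|B(\nabla^2\varphi)B\|_p+\|m^{1/2}B\nabla\varphi\|_p\lesssim\|\dv(A\nabla\varphi)\|_p+\|m\varphi\|_p.
\]
\end{lemma}

\begin{proof}
Take $\rho=m(v_0)$, write $T=T(v_0)$, and let $E_r(v_0)=\{v_0+T\tilde v:|\tilde v|<r\}$. The interior elliptic estimate \cite[Theorem~9.11]{GT} gives
\[
\|\tilde\varphi\|_{W^{2,p}(|\tilde v|<1/2)}\lesssim\|\dv(\tilde A\nabla\tilde\varphi)\|_{L^p(|\tilde v|<1)}+\|\tilde\varphi\|_{L^p(|\tilde v|<1)}.
\]
On $E_1(v_0)$ we have $B^2\sim B(v_0)^2$ and $m\sim m(v_0)$. Hence
\[
\int_{E_{1/2}(v_0)}\big(|B(\nabla^2\varphi)B|+m^{1/2}|B\nabla\varphi|\big)^pdv\lesssim\int_{E_1(v_0)}\big(|\dv(A\nabla\varphi)|+m|\varphi|\big)^pdv.
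\]
We integrate this with respect to the measure $dv_0/\det T(v_0)$. For $|v-v_0|\le1$ we have $T(v)^2\sim T(v_0)^2$. So, for $r\in\{1/2,1\}$, the set $\{v_0:v\in E_r(v_0)\}$ lies between $E_{1/C}(v)$ and $E_C(v)$, and its measure is comparable to $1$. Fubini's theorem gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
With $X_{jk}=v_je_k-v_ke_j$ we have
\[
|v\wedge D_v|^2u=-\sum_{j<k}(\nabla^2u)X_{jk}\cdot X_{jk}+(n-1)\,v\cdot\nabla u.
\]
The quantities $|\eta|$ and $|X_{jk}\cdot\eta|$ are at most $\jv^{-\gamma/2}|B\eta|$. Thus $|B^{-1}e_j|$ and $|B^{-1}X_{jk}|$ are at most $\jv^{-\gamma/2}$, and pointwise
\[
\jv^\gamma\big||D_v|^2u\big|+\jv^\gamma\big||v\wedge D_v|^2u\big|\lesssim|B(\nabla^2u)B|+m^{1/2}|B\nabla u|.
\]
Apply Lemma~\ref{ell} for each $x$, and then \eqref{max}.
\end{proof}

\section{Optimality and the linearized Landau operator}\label{opt}

In this section $P$ is a linear Landau-type operator with $A$ regular.

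\subsection{Quasimodes}

\begin{proof}[Proof of Theorem~\ref{sharp}(i) and (ii)]
Fix $\tau$, $v_0$ and $\xi_0\ne0$. Let $\rho=\Lambda(\tau,\xi_0,v_0)$ and $T=\rho^{-1/2}B(v_0)$. Put $\varphi(v)=\psi(T^{-1}(v-v_0))$, where $\psi\ne0$ is a fixed smooth function supported in the unit ball. On the support of $\varphi$ we have $|v-v_0|\le1$, $F\lesssim\rho$ and
\[
|\tau+v\cdot\xi_0|\le\rho+\rho^{-1/2}|B(v_0)\xi_0|\le2\rho.
\]
By \eqref{scale}, also $\|\dv(A\nabla\varphi)\|_p\lesssim\rho\|\varphi\|_p$. Let $u_\delta=e^{ix\cdot\xi_0}\chi(\delta x)\varphi(v)$, with $0\ne\hat\chi\in C_0^\infty$. Since $|\xi_0+\delta D|^s\chi\to|\xi_0|^s\chi$ in $\cS$ as $\delta\to0$, we have for small $\delta$
\[
\|(P+i\tau)u_\delta\|_p\lesssim\rho\|u_\delta\|_p,\qquad\|\jv^k|D_x|^su_\delta\|_p\gtrsim\langle v_0\rangle^k|\xi_0|^s\|u_\delta\|_p,
\]
with constants independent of $(\tau,\xi_0,v_0)$.

The estimate in (i) thus forces $\langle v_0\rangle^k|\xi_0|^s\lesssim1+\rho$. For $\tau=0$ and $\xi_0\perp v_0$, we have $\rho\sim\langle v_0\rangle^{(\gamma+2)/3}|\xi_0|^{2/3}+m(v_0)$. For $\xi_0$ parallel to $v_0$ and $\tau=-v_0\cdot\xi_0$, we have $\rho\sim\langle v_0\rangle^{\gamma/3}|\xi_0|^{2/3}+m(v_0)$. Letting $|\xi_0|\to\infty$ and then $|v_0|\to\infty$ proves (i).

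For (ii), take $|v_0|\ge1$ and $\xi_0=-\tau v_0/|v_0|^2$. Then
\[
\rho\sim|v_0|^{\gamma+2}+|v_0|^{(\gamma-2)/3}|\tau|^{2/3}.
\]
Choose $|v_0|=|\tau|^{1/(\gamma+4)}$ if $\gamma<2$, and $|v_0|=1$ if $\gamma\ge2$. In both cases $\rho\sim|\tau|^\theta$.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{sharp}(iii)]
Suppose that the estimate holds. Apply it to
\[
u=U\big(x_1/\eps^2,(v-e_1)/\eps\big)\chi(x_2,\dots,x_n),\qquad U,\chi\in C_0^\infty,
\]
and let $\eps\to0$. We obtain
\[
\|\partial_yU\|_q\lesssim\|\partial_yU-\dv_{\tilde v}(A(e_1)\nabla_{\tilde v}U)\|_q
\]
for $U\in C_0^\infty(\R^{1+n}_{y,\tilde v})$, and by density for $U\in\cS$. So the symbol $a(\zeta,\eta)=i\zeta/(i\zeta+A(e_1)\eta\cdot\eta)$ satisfies $\|a(D)f\|_q\lesssim\|f\|_q$ whenever the full Fourier transform $\hat f$ lies in $C_0^\infty(\R^{1+n}\setminus\{0\})$.

Take $\hat\psi\in C_0^\infty$ equal to $1$ near $0$, and put $\hat f_\delta(\zeta,\eta)=\hat\psi(\zeta,\eta)-\hat\psi(\zeta/\delta^2,\eta/\delta)$. The family $f_\delta$ is bounded in $L^1$, and hence so is $a(D)f_\delta$. For $q=\infty$ this follows by applying the bound to $f_\delta*\varphi$, $\varphi\in\cS$, and evaluating at the origin. Letting $\delta\to0$, we see that $a\hat\psi$ is the Fourier transform of a finite measure. This is impossible, because $a$ has no continuous extension to the origin.
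\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(iv)]
Let $(y,c)=(t,1)$ for the first assertion and $(y,c)=(x_1,v_1)$ for the second. Let $y'$ denote the other variables among $(t,x)$. We shall take $A'=A'(y,v)$, and we put $H'=c\,\partial_y+D_v\cdot A'D_v+F$. Test the estimates on $U(y,v)\chi(y'/R)$, with $U$ smooth and supported in a fixed compact set, and let $R\to\infty$. Using Lemma~\ref{mult}(iii) in the second case, we would obtain respectively
\begin{equation}\label{false}
\|\partial_yU\|_p\lesssim\|H'U\|_p,\qquad\||D_y|^{2/3}U\|_p\lesssim\|H'U\|_p.
\end{equation}

Let $U_0\in C_0^\infty(\R^{1+n})$ be real and equal to $v_1$ on the unit ball. Let $\psi\ne0$ be real, smooth and compactly supported in the open unit ball. For a small fixed $\delta>0$ and $0<\eps\le1$, set
\[
\phi=\frac y{\eps^2}+\frac{v_1}\eps,\qquad U=U_0+\delta\eps\psi\sin\phi,\qquad J=A\nabla U_0+\delta c\,\psi\sin\phi\;e_1.
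\]
On the unit ball, $X=\nabla U=e_1+O(\delta)$. The field $r=J-AX$ is $O(\delta)$ and is supported in $\operatorname{supp}\psi$. Define $A'=A$ outside the unit ball, and inside it
\[
A'=A+\frac{r\otimes X+X\otimes r}{|X|^2}-\frac{(r\cdot X)\,X\otimes X}{|X|^4}.
\]
If $\delta$ is small enough, independently of $\eps$, then $A'$ is $C^1$ and symmetric, $A/2\le A'\le2A$, and $A'\nabla U=J$. The only unbounded term in $c\,\partial_yU$ is $\delta\eps^{-1}c\,\psi\cos\phi$, and it is also the only unbounded term in $\dv J$. Therefore $\|H'U\|_p=O(1)$ as $\eps\to0$.

On the other hand $\|\partial_yU\|_p\gtrsim\eps^{-1}$. Moreover, for $h=\pi\eps^2$,
\[
U(y+h,v)-U(y,v)=-2\delta\eps\psi\sin\phi+O(\eps^2).
\]
The symbol $(e^{ih\zeta}-1)|\zeta|^{-2/3}$ is the Fourier transform of a multiple of $|y+h|^{-1/3}-|y|^{-1/3}$, whose $L^1$ norm is $Ch^{2/3}$. Hence $\||D_y|^{2/3}U\|_p\gtrsim h^{-2/3}\eps\sim\eps^{-1/3}$. Both inequalities in \eqref{false} fail as $\eps\to0$.
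\end{proof}

\subsection{The linearized Landau operator}

\begin{proof}[Proof of Corollary~\ref{landau}]
By \cite[Lemma~3]{Guo} and \cite[Section~2.2]{Ra}, the matrix $A=\mathbf a*\cM$ is smooth and satisfies the first condition in \eqref{Lan}, together with $|\nabla^2A|\lesssim\jv^\gamma$ and $|\dv(Av)|\lesssim\jv^{\gamma+1}$. For $Q(v)=A(v)\eta\cdot\eta$, Taylor's formula gives
\[
|\nabla Q(v)|\lesssim\sup_{|v'-v|\le1}\big(Q(v')+|\nabla^2Q(v')|\big)\lesssim Q(v),
\]
so $A$ is regular. Since $Av\cdot v\sim\jv^\gamma|v|^2$, there is $\psi\in C_0^\infty(\R^3)$ such that $F=\frac14Av\cdot v-\frac12\dv(Av)+\psi\sim\jv^{\gamma+2}$. Thus $\mathcal P=P-\psi+\mathcal K$, with $P$ of Landau type.

In \eqref{lin}, move the derivatives onto $\mathbf a$. We have $\sum_k\partial_k\mathbf a_{jk}=-2|z|^\gamma z_j$. The distribution $\sum_{j,k}\partial_j\partial_k\mathbf a_{jk}$ equals $-2(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $-8\pi$ times the Dirac mass if $\gamma=-3$. So $\mathcal Ku$ is a finite sum of terms $p_1\sqrt\cM\,[\nu*_v(p_2\sqrt\cM u)]$, where $p_1,p_2$ are polynomials in $v$ and $\nu$ is the sum of a finite measure and a polynomially bounded function. Each such term is bounded on $L^p$, by Young's and H\"older's inequalities. Hence $\mathcal P-P$ is bounded on $L^p$, and the corollary follows from Theorem~\ref{main} and Theorem~\ref{sharp}(ii).
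\end{proof}

\section{Appendix on multipliers, transference and interpolation}\label{app}

We recall the three classical theorems used in Section~\ref{Lp}. All Lebesgue exponents lie in $(1,\infty)$.

\smallskip
\noindent\emph{The Marcinkiewicz multiplier theorem} \cite[Chapter~IV]{St70}. If $a$ is smooth on $(\R\setminus\{0\})^d$ and $|\zeta^\alpha\partial^\alpha a(\zeta)|\le K$ for all $\alpha\in\{0,1\}^d$, then $\|a(D)\|_{L^p\to L^p}\le C_{p,d}K$. We also use that this norm is unchanged when $a$ is composed with an invertible linear map.

\smallskip
\noindent\emph{The transference principle} \cite{CW}, see also \cite{Fe}. If $(S_s)_{s\ge0}$ is a strongly continuous semigroup of positivity preserving contractions on $L^q(\R^d)$ and $k\in L^1(0,\infty)$, then the norm of $\int_0^\infty k(s)S_s\,ds$ is at most the norm of convolution by $k$ on $L^q(\R)$.

\smallskip
\noindent\emph{Stein's interpolation theorem} \cite{St56}. Let $T_z$, $0\le\Re z\le M$, be operators on $L^2$ which are weakly continuous in $z$, holomorphic in the open strip, and of norm $O(e^{C|\Im z|})$. Suppose that $T_{iy}$ on $L^{q_0}$ and $T_{M+iy}$ on $L^{q_1}$ have norm at most $Ke^{2|y|}$. If $0<\vartheta<1$ and $\frac1p=\frac{1-\vartheta}{q_0}+\frac\vartheta{q_1}$, then $\|T_{\vartheta M}f\|_p\le C_{M,\vartheta}K\|f\|_p$ for $f\in L^2\cap L^p$.

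\smallskip
We call a smooth function $w>0$ on $(\R\setminus\{0\})^d$ \emph{tame} if $|\zeta^\alpha\partial^\alpha w|\le Kw$ for all $\alpha\in\{0,1\}^d$. The functions $c|\zeta_j|^s$ are tame, with $K$ independent of $c>0$. By the Leibniz and chain rules, finite sums, products and real powers of tame functions are tame, with controlled constants.

\begin{lemma}\label{mult}
The following symbols are $L^p$ multipliers, with bounds depending only on $p$, $d$ and the constants in the hypotheses.

\emph{(i)} $w_1/w_2$, if $w_1,w_2$ are tame and $w_1\lesssim w_2$; and $\operatorname{sgn}\zeta_j$.

\emph{(ii)} $e^{-\delta w}$ and $(1+|y|)^{-d}w^{iy}$, if $w$ is tame, uniformly in $\delta>0$ and $y\in\R$.

\emph{(iii)} $(Q_1/Q_2)^{1/3}$, if $0\le Q_1\lesssim Q_2$ are quadratic forms and $Q_2$ is positive definite.
\end{lemma}

\begin{proof}
The symbols in (i) and (ii) satisfy the Marcinkiewicz condition, by the chain rule. In (iii) we may assume $Q_1\ne0$. A linear change of variables diagonalizes both forms, which are then tame, and (i) applies.
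\end{proof}

\end{document}
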